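# An elementary proof of the cross theorem with singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=(D\times B)\cup(A\times G)\subset\mathbb C^2$ be a cross with $A$, $B$ locally regular, and let $M$ be an analytic set given near $X$. Jarnicki and Pflug proved that all functions separately holomorphic on $X\setminus M$ extend to the envelope $\widehat X$ outside one analytic curve. We prove their theorem without quoting the Dloussky–Grauert–Remmert theorem or any substitute for it. The curve is found by continuing its Weierstrass polynomial, whose Taylor coefficients are controlled by the Schwarz lemma.

## 1. Introduction. Main result

Let $D,G\subset\mathbb C$ be domains and let $\varnothing\ne A\subset D$, $\varnothing\ne B\subset G$. These data determine the *cross*
$$X=\mathbb X(D,A;G,B):=(D\times B)\cup(A\times G).$$
Suppose that $M$ is an analytic subset of a neighborhood of $X$, with fibers $M_z:=\{w\in G:(z,w)\in M\}$ and $M^w:=\{z\in D:(z,w)\in M\}$. We write $f\in\mathcal O_s(X\setminus M)$ for a function $f:X\setminus M\to\mathbb C$ such that $f(z,\cdot)$ is holomorphic in $G\setminus M_z$ for $z\in A$, and $f(\cdot,w)$ is holomorphic in $D\setminus M^w$ for $w\in B$.

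For an open set $\Omega\supset A$, let $h_{A,\Omega}$ be the supremum of the subharmonic functions on $\Omega$ that are $\le1$ on $\Omega$ and $\le0$ on $A$. A star denotes upper semicontinuous regularization. The set $A$ is *locally regular* if $h^*_{A\cap\Omega,\Omega}(a)=0$ whenever $a\in A$ and $\Omega\ni a$ is open. Let $\omega_{A,D}$ be the decreasing limit of $h^*_{A\cap D_k,D_k}$ along any exhaustion $D_k\nearrow D$ with $D_k\Subset D$, and put
$$\widehat X:=\{(z,w)\in D\times G:\ \omega_{A,D}(z)+\omega_{B,G}(w)<1\}.$$
A *curve* is an analytic subset of pure dimension one, possibly empty.

Our aim is a new proof of the following result of [Jar-Pfl 2001].

**Theorem 1.** *Suppose that $A$ and $B$ are locally regular and that $A$ is Borel. Let $U$ be a connected open neighborhood of $X$ and let $M\subsetneq U$ be analytic. Then $\widehat X$ contains a curve $\widehat M$ with the following property: every $f\in\mathcal O_s(X\setminus M)$ agrees on $X\setminus(M\cup\widehat M)$ with a unique $\widehat f\in\mathcal O(\widehat X\setminus\widehat M)$.*

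*If $U=\widehat X$ and $M$ is a curve, then $M$ itself has this property.*

**Remark.** Special cases go back to [Ökt 1998] and [Sic 2001]. The proofs known to us combine the classical cross theorem (Theorem 3 below) with a second deep theorem, which produces $\widehat M$. In [Jar-Pfl 2001] and [Jar-Pfl 2003a] this is the Dloussky–Grauert–Remmert theorem on the envelope of holomorphy of the complement of a hypersurface ([Dlo 1977], see also [Por 2002]). In [Jar-Pfl 2009] the result is deduced from the cross theorem with pluripolar singularities [Jar-Pfl 2003b].

Here the classical cross theorem is used once, and everything else rests on textbook facts. No Riemann domains, pseudoconcave sets or Levi problem are needed. There are two simplifications.

- One series (Lemma 5) extends $f$ across all fibers of $M$ in the same way. Graphs, branch points and isolated points of $M$ need no separate treatment, and Steps 1–5 of [Jar-Pfl 2001] become our Step 1.
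- The same series continues the singular curve (Lemma 7). It shows that each Taylor coefficient of the Weierstrass polynomial of the curve is bounded by a fixed multiple of the sum of the preceding ones. The maximum principle (Lemma 8) then carries the continuation through $\widehat X$.

Several ingredients are borrowed. The series is the Jacobi–Hartogs series used in [Chi-Sad 1988]. Lemma 7 is a form of the Hartogs–Oka–Nishino theorem ([Har 1909], [Nis 1962]), and applying Radó's theorem to a discriminant is a familiar device in that subject (cf. [Shc 2005]). The function $r$ in Lemma 8 imitates the Hartogs radius. The gluing in Step 1 follows [Jar-Pfl 2003a]. The idea of Step 4, that a curve in $\widehat X$ cannot avoid the cross, appears with a different proof in [Jar-Pfl 2009]. We have not found the coefficient estimate of Lemma 7 in the literature.

## 2. Auxiliary results

We write $\Delta_a(r)$ for the disc with center $a$ and radius $r$, and put $\Delta(r):=\Delta_0(r)$, $E:=\Delta(1)$. The constant $-\infty$ counts as subharmonic. The first two statements are quoted without proof.

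**Lemma 2** (cf. [Ran 1995], [Kli 1991], [Chi 1989]).

(a) *Let $u_k$ be subharmonic in a domain and locally uniformly bounded above, and let $u:=\limsup u_k$. Then $u^*$ is subharmonic. If $u=-\infty$ on a non-polar set, then $u_k\to-\infty$ locally uniformly.*

(b) (Radó) *A continuous function that is holomorphic off its zero set is holomorphic.*

(c) *If $A$ is locally regular, then $A$ is non-polar near each of its points, and $\omega_{A,D}$ is subharmonic, less than $1$, and zero on $A$. In particular, under the assumptions of Theorem 1, $\widehat X$ is an open neighborhood of $X$. For bounded $D$, removing a polar set from $A$ does not change $h^*_{A,D}$.*

(d) *Let $\Omega\subset\mathbb C$ be a domain. A curve in $\Omega\times\mathbb C$ that projects properly to $\Omega$ is the zero set of a monic polynomial $P\in\mathcal O(\Omega)[w]$ whose discriminant is not identically zero. Proper holomorphic maps with finite fibers send analytic sets to analytic sets.*

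**Theorem 3** (Classical cross theorem, [Ngu-Zer 1991]). *If $A$, $B$ are locally regular and one of them is Borel, then every $f\in\mathcal O_s(X)$ is the restriction of a function holomorphic in $\widehat X$.*

Since $\widehat M$ must not depend on $f$, we continue whole families of functions. For an open set $W\subset\mathbb C^2$, we write $F\in\mathcal S(W)$ if $F=(f_\iota)_{\iota\in I}$ is a family of functions holomorphic in $W\setminus S$, where $S\subset W$ is a nowhere dense analytic set independent of $\iota$. Two families are identified if they agree, member by member, outside such a set. Let $S(F)$ be the set of points of $W$ having no neighborhood to which all the $f_\iota$ extend holomorphically. We regard the $f_\iota$ as defined on $W\setminus S(F)$.

**Lemma 4.** *The set $S(F)$ is a curve. If near some point it is a holomorphic graph $w=b(z)$, then there is an $\iota$ such that $f_\iota(z,\cdot)$ has a non-removable singularity at $b(z)$ for all nearby $z$ outside a discrete set.*

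*Proof.* Near a regular point of a one-dimensional component of $S$, choose coordinates in which $S=\{w=0\}$. For the second assertion take $S=S(F)$ and the coordinates $(z,w-b(z))$. Expand $f_\iota=\sum_{k\in\mathbb Z}a_{\iota,k}(z)w^k$. Either all $a_{\iota,k}$ with $k<0$ vanish identically, and $S(F)$ misses the chart, or one of them does not, and $S(F)\supset\{w=0\}$. This proves the second assertion. It also shows that $S(F)$ is a union of one-dimensional irreducible components of $S$ and of isolated points. By Hartogs' theorem there are no isolated points. $\square$

Consequently, families in $\mathcal S(W_\alpha)$ that agree on the overlaps glue to a family in $\mathcal S(\bigcup W_\alpha)$. Since a curve does not disconnect a domain, the identity principle holds for such families.

Let $G$ be a bounded domain with smooth boundary and let $\|\cdot\|$ be the supremum norm on $\overline G$. Given a function $\varphi$ holomorphic near $\partial G$ and a monic polynomial $q$ of positive degree, put
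$$c_k(w):=\frac1{2\pi i}\int_{\partial G}\varphi(t)\,\frac{q(w)-q(t)}{w-t}\,q(t)^k\,dt,\qquad \theta:=\limsup_{k\to\infty}\|c_k\|^{1/k}.\tag{1}$$
The $c_k$ are polynomials of degree less than $\deg q$, and $\theta\le\|q\|$.

**Lemma 5.** *Suppose that $\varphi$ is holomorphic on $\overline G$ except for a finite set $\Sigma\subset G$ of non-removable singularities. Then $\theta=\max_\Sigma|q|$ (with $\max_\varnothing:=0$), and*
$$\varphi(w)=\frac1{2\pi i}\int_{\partial G}\frac{\varphi(t)\,dt}{t-w}+\sum_{k=0}^\infty\frac{c_k(w)}{q(w)^{k+1}},\qquad w\in G,\ |q(w)|>\theta.\tag{2}$$

*Proof.* Put $\mu:=\max_\Sigma|q|$. In (1) we may replace $\partial G$ by a union $\gamma$ of arbitrarily small circles around the points of $\Sigma$. Hence $\theta\le\mu$.

The difference between $\varphi$ and the Cauchy integral in (2) is the sum $\psi\in\mathcal O(\mathbb C\setminus\Sigma)$ of the principal parts of $\varphi$. Outside the circles,
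$$\psi(w)=\frac1{2\pi i}\int_\gamma\frac{\varphi(t)\,dt}{w-t}=\frac1{2\pi i}\int_\gamma\varphi(t)\,\frac{q(w)-q(t)}{w-t}\cdot\frac{dt}{q(w)-q(t)}.$$
Expanding the last factor in a geometric series gives $\psi=\sum c_k/q^{k+1}$ on $\{|q|>\mu\}$. This series converges locally uniformly on $\{|q|>\theta\}$, a set which is connected by the maximum principle. Thus $\psi$ has no singularity there, and $\mu\le\theta$. $\square$

Now let $\Omega\subset\mathbb C$ be a domain, let $f$ be holomorphic near $\Omega\times\partial G$, and let $q\in\mathcal O(\Omega)[w]$ be monic. Applied to $f(z,\cdot)$ and $q(z,\cdot)$, formula (1) defines holomorphic functions $c_k(z,w)$ and a function $\theta(z)$. The functions $\frac1k\log\|c_k(z,\cdot)\|$ are subharmonic and locally uniformly bounded above, so Lemma 2(a) applies to them.

**Lemma 6.** *Let $\Omega$, $G$, $f$ be as above and let $P\in\mathcal O(\Omega)[w]$ be monic. Suppose that for each $z$ in a non-polar set $T\subset\Omega$ the function $f(z,\cdot)$ extends to a function $f_z$ holomorphic on $\overline G$, except possibly at the zeros of $P(z,\cdot)$ in $G$. Then there is a $g\in\mathcal O((\Omega\times G)\setminus\{P=0\})$ with $g(z,\cdot)=f_z$ for all $z\in T$.*

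*Proof.* Take $q:=P$. By Lemma 5, $\theta=0$ on $T$. Hence $\|c_k(z,\cdot)\|^{1/k}\to0$ locally uniformly in $\Omega$, and the right-hand side of (2) defines $g$. (If $P=1$, the Cauchy integral alone does.) $\square$

The next lemma is the main point of the proof.

**Lemma 7.** *Let $F\in\mathcal S(W)$. Suppose that, for some bidisc $Q$ centered at the origin, $W$ contains $Q\cap\{\operatorname{Re}z>0\}$ and $Q\cap\{z=0,\ w\ne0\}$. Then on a smaller bidisc $Q'$ centered at the origin there is a family in $\mathcal S(Q')$ that agrees with $F$ where $\operatorname{Re}z>0$.*

*Proof.* The components of $S(F)$ not contained in the line $\{z=0\}$ meet it in a discrete subset of $W$. After rescaling $w$, we may therefore assume that $F$ is holomorphic in $\Omega\times R$. Here $\Omega:=\Delta(\delta)\setminus\{0\}$, $R$ is an annulus around $\partial E$, and $\Delta(\delta)\times(E\cup R)\subset Q$.

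Call a point of $\Omega$ *good* if, for some disc $\Delta$ around it, $F|_{\Delta\times R}$ extends to a family in $\mathcal S(\Delta\times(E\cup R))$. The points with $\operatorname{Re}z>0$ are good. Let $\Omega_1$ be the component of the set of good points that contains them. The local extensions glue to a family $F_1\in\mathcal S(\Omega_1\times(E\cup R))$. By Lemma 2(d), $S(F_1)$ is the zero set of a monic $P\in\mathcal O(\Omega_1)[w]$ of some degree $N$, with all roots in $E$ and with discriminant $d\not\equiv0$.

It suffices to extend the coefficients of $P$ holomorphically to $\Delta(\delta)$, because Lemma 6 then continues every member of $F$ to $(\Delta(\delta)\times E)\setminus\{zP=0\}$. So let $N\ge1$ and put $C:=(N+1)2^{N(N-1)}$. We claim:
$$\text{if } z_0\in\Omega_1,\ d(z_0)\ne0,\ \Delta_{z_0}(\rho)\subset\Omega,\quad\text{then}\quad \Delta_{z_0}\big(\rho|d(z_0)|/C\big)\subset\Omega_1.\tag{3}$$

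To prove (3), take $(z-z_0)/\rho$ as the new variable $z$. Near $0$ write
$$P=\sum_{k\ge0}P_k(w)z^k=\prod_{j=1}^N\big(w-b_j(z)\big),$$
with $b_j$ holomorphic. Note that $\deg P_k<N$ for $k\ge1$. Fix $n\ge1$ and put
$$q:=\sum_{k<n}P_k(w)z^k,\qquad \sigma_n:=\sum_{k<n}\|P_k\|,$$
with norms taken on $\overline E$. Then $q$ is monic in $w$, it is defined for all $z$, and
$$q(z,b_j(z))=(q-P)(z,b_j(z))=-P_n(b_j(0))\,z^n+O(z^{n+1}).\tag{4}$$

Fix $j$. By Lemma 4, some member $f$ of $F_1$ is such that $f(z,\cdot)$ is singular at $b_j(z)$ for all small $z\ne0$. Form the function $\theta$ from $f$ and $q$, with $G=E$. It is defined for all $|z|<1$, since it involves only the values of $f$ on $\Omega\times\partial E$, and $\theta\le\sigma_n$. For small $z\ne0$, Lemma 5 and (4) give
$$|q(z,b_j(z))|\le\theta(z)\le\max_i|q(z,b_i(z))|=O(|z|^n).$$
Thus the subharmonic function $\log\theta^*(z)-n\log|z|$ on $E\setminus\{0\}$ is bounded above near $0$. The maximum principle yields the Schwarz inequality $\theta(z)\le\sigma_n|z|^n$. Comparing with (4), we obtain
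$$|P_n(b_j(0))|\le\sigma_n,\qquad j=1,\dots,N.$$

Since $\prod_{i\ne j}|b_j(0)-b_i(0)|\ge2^{-(N-1)^2}|d(z_0)|$, Lagrange's interpolation formula gives
$$\|P_n\|\le N2^{N(N-1)}\sigma_n/|d(z_0)|.$$
Also $|d(z_0)|\le2^{N(N-1)}$, and hence $\sigma_{n+1}\le C\sigma_n/|d(z_0)|$. So the Taylor series of $P$ converges for $|z|<|d(z_0)|/C$. Apply Lemma 6 on this disc, with $T$ a small disc around its center. By the identity principle, the resulting functions agree with the members of $F$ for $w\in R\cap E$. Hence all points of the disc are good, and (3) follows.

By (3), $d(z)\to0$ as $z$ tends to a point of $\Omega\cap\partial\Omega_1$. By Radó's theorem, $d$ extended by zero is holomorphic in $\Omega$. Hence $\Omega\setminus\Omega_1$ is discrete in $\Omega$. The coefficients of $P$ are bounded, so they extend to $\Omega$ and then to $\Delta(\delta)$. $\square$

We now pass to crosses of a simple shape. Let $D$, $G$ be bounded domains with smooth boundaries. Let $K\subset D$, $L\subset G$ be non-empty finite unions of pairwise disjoint closed discs. Denote by $u$ the continuous function on $\overline D$ that is $0$ on $K$, is $1$ on $\partial D$, and is harmonic in the domain $D\setminus K$. It is subharmonic in $D$, and $0<u<1$ in $D\setminus K$. Define $v$ in the same way for $L\subset G$, and put $G_b:=\{w\in G:v(w)<b\}$ for $0<b\le1$. By the minimum principle, every component of $G_b$ meets $L$.

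**Lemma 8.** *Let $F\in\mathcal S\big((V\times G)\cup(D\times V')\big)$, where $V$, $V'$ are open, $K\subset V\subset D$ and $L\subset V'\subset G$. Then some family in $\mathcal S(\{u(z)+v(w)<1\})$ agrees with $F$ near $D\times L$.*

*Proof.* For $z\in D$, let $r(z)$ be the supremum of all $b\in(0,1]$ for which there are a disc $\Delta\ni z$ and a family in $\mathcal S(\Delta\times G_b)$ equal to $F$ near $\Delta\times L$. The function $r$ is positive, lower semicontinuous, and equal to $1$ on $K$. Since the components of $G_b$ meet $L$, these families glue to a family $F_1$ on $\{v(w)<r(z)\}$. We must show that $r+u\ge1$.

Suppose not. Since $u=1$ on $\partial D$, for small $\varepsilon>0$ the function $r+u-\varepsilon|z|^2$ attains its minimum at a point $z_0\in D$ with $r(z_0)+u(z_0)<1$. Then $z_0\notin K$ and $b:=r(z_0)\in(0,1)$. Near $z_0$ we get
$$r(z)\ge b+H(z)+\varepsilon|z-z_0|^2,$$
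where $H$ is harmonic, $H(z_0)=0$, and $H+u$ is affine. As $u$ is not affine on $D\setminus K$, we have $H\not\equiv0$. So $H=\operatorname{Re}z^m$, with $m\ge1$, in a suitable local coordinate $z$ centered at $z_0$. For some smaller $\varepsilon>0$ and some $\delta\in(0,b)$, the family $F_1$ is therefore defined on
$$W_m:=\{(z,w):\ |z|^m<\delta,\ \ v(w)<b+\operatorname{Re}z^m+\varepsilon|z|^{2m}\}.$$
The following assertion gives $r(z_0)>b$, a contradiction.

$(*)$ *Every $F_1\in\mathcal S(W_m)$ agrees near $\Delta\times L$ with a family in $\mathcal S(\Delta\times G_{b+\eta})$, for some disc $\Delta$ centered at $0$ and some $\eta>0$.*

It is enough to prove $(*)$ for $m=1$. Indeed, $W_m$ is the preimage of $W_1$ under $\pi(z,w):=(z^m,w)$, and each member $f$ of $F_1$ can be written as
$$f(z,w)=\sum_{j=0}^{m-1}z^jf_j(z^m,w),\qquad f_j(z^m,w):=\frac1m\sum_{\lambda^m=1}(\lambda z)^{-j}f(\lambda z,w).$$
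The $f_j$ are holomorphic in $W_1$ outside $\pi(S(F_1))\cup\{z=0\}$. Together they form a family in $\mathcal S(W_1)$, and $(*)$ for this family implies $(*)$ for $F_1$.

Let $m=1$. Each point $w_0$ of the compact set $\{v\le b\}$ has the following property: on some bidisc centered at $(0,w_0)$ there is a family that agrees with $F_1$ wherever $v(w)<b+\operatorname{Re}z$. If $v(w_0)<b$, take $F_1$ itself. If $v(w_0)=b$, write $v=b+\operatorname{Re}g$ near $w_0$, where $g$ is holomorphic and has an isolated zero at $w_0$. In the coordinates $\zeta:=z-g(w)$ and $w$, the set $W_1$ is given near $(0,w_0)$ by
$$\operatorname{Re}\zeta+\varepsilon|\zeta+g(w)|^2>0.$$
It contains $\{\operatorname{Re}\zeta>0\}$ and $\{\zeta=0,\ w\ne w_0\}$, so Lemma 7 applies.

Finitely many of these bidiscs cover $\{0\}\times\{v\le b\}$. Shrink their first factors to a common disc $\Delta(\delta')$ with $\delta'<\delta$. Choose $\eta\in(0,\delta')$ so that their second factors cover $G_{b+\eta}$. Restricted to $\Delta(\delta')\times G_{b+\eta}$, all the local families agree with $F_1$ where $\operatorname{Re}z>\eta$. By the identity principle they glue together, and the result equals $F_1$ on $\Delta(\delta')\times G_{b-\delta}$. This proves $(*)$. $\square$

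## 3. Proof of the main theorem

The sets $A$ and $B$ have no isolated points. Applying the identity principle in each variable, we get:

(U) *Let $W\subset\mathbb C^2$ be a domain that meets $A\times B$. A holomorphic function on $W$ vanishing on $W\cap(A\times B)$ is zero. In particular, no proper analytic subset of $W$ contains $W\cap(A\times B)$.*

Fix $x_0=(a_0,b_0)\in(A\times B)\setminus M$ and put
$$A':=\{a\in A:M_a\ne G\},\qquad B':=\{b\in B:M^b\ne D\}.$$
The sets $A\setminus A'\subset M^{b_0}$ and $B\setminus B'\subset M_{a_0}$ are discrete, hence polar. Moreover, $X\setminus M\subset\mathbb X(D,A';G,B')$. Exhaust $D$ and $G$ by smoothly bounded domains $D_k\Subset D$, $G_k\Subset G$ with $x_0\in D_1\times G_1$. From now on, $G_k$ refers to this exhaustion, and all families are indexed by $f\in\mathcal O_s(X\setminus M)$.

**Step 1.** *For each $k$ there are open sets $V_k$, $V_k'$ with $A'\cap D_k\subset V_k\subset D_k$ and $B'\cap G_k\subset V'_k\subset G_k$, and a family $F_k$ on the domain*
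$$\Omega_k:=(V_k\times G_k)\cup(D_k\times V_k')\subset\widehat X,$$
*whose member with index $f$ equals $f$ on $\mathbb X(D_k,A'\cap D_k;G_k,B'\cap G_k)\setminus(M\cup S(F_k))$. If $M$ is a curve, then $S(F_k)\subset M$.*

Fix $a\in A'\cap D_k$. Since $M_a$ is discrete in $G$, there is a smoothly bounded domain $G'$ with $G_k\subset G'\Subset G$ and $\partial G'\cap M_a=\varnothing$. There is also a domain $G''\Subset G\setminus M_a$ containing $\partial G'$ and a point of $B$. Take a disc $\Delta_a\subset D_k$ centered at $a$ so small that $\Delta_a\times G''\subset U\setminus M$ and $\Delta_a\times\overline{G'}\subset U\cap\widehat X$.

Each $f$ is separately holomorphic on $Y:=\mathbb X(\Delta_a,A\cap\Delta_a;G'',B\cap G'')$. By Theorem 3 it extends to the open set $\widehat Y\supset\{a\}\times G''$. After shrinking $\Delta_a$, independently of $f$, the extension is holomorphic near $\Delta_a\times\partial G'$.

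Shrink $\Delta_a$ again and multiply Weierstrass polynomials at the finitely many points of $M\cap(\{a\}\times G')$. This gives a monic $P\in\mathcal O(\Delta_a)[w]$ that vanishes on $M\cap(\Delta_a\times G')$. If $M$ is a curve, we choose $P$ with no other zeros. Lemma 6, with $T:=A\cap\Delta_a$, yields a family $F_a\in\mathcal S(\Delta_a\times G_k)$ with $S(F_a)\subset\{P=0\}$. Its member with index $f$ equals $f$ on $(T\times G_k)\setminus\{P=0\}$. By continuity in $w$, the equality holds on $(T\times G_k)\setminus(M\cup S(F_a))$.

Symmetrically, we obtain $F^b\in\mathcal S(D_k\times\Delta_b)$ for $b\in B'\cap G_k$. By (U), $F_a=F^b$ on $\Delta_a\times\Delta_b$. Two families $F_a$, $F_{a'}$ agree on their overlap, since both equal $F^{b_0}$ on an open part of it. The same holds for the $F^b$. So all these families glue, and we put $V_k:=\bigcup\Delta_a$, $V_k':=\bigcup\Delta_b$.

By (U), all the $F_k$ have the same germ at $x_0$.

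**Step 2.** *Let $Z\subset\widehat X$ be compact. Then there are an index $k$, a number $c<1$, and finite unions of disjoint closed discs $K\subset V_k$, $L\subset V_k'$ with $x_0\in K\times L$, such that the functions $u$, $v$ associated with $K\subset D_k$, $L\subset G_k$ satisfy*
$$Z\subset\{u+v<c\}\subset\{u+v\le c\}\subset\widehat X.$$

By upper semicontinuity and compactness, there are $\varepsilon>0$ and $k$ such that $Z\subset D_k\times G_k$ and
$$h^*_{A\cap D_k,D_k}(z)+h^*_{B\cap G_k,G_k}(w)<c:=1-3\varepsilon\quad\text{on }Z.$$
The open set $V:=V_k\cap\{\omega_{A,D}<\varepsilon\}$ contains $A'\cap D_k$. By Vitali's covering theorem, $V$ is, up to a null set, the union of a sequence of disjoint closed discs. We may take the first disc centered at $a_0$. Let $u_j$ be the function associated with the union of the first $j$ discs.

The $u_j$ decrease to a non-negative subharmonic function that vanishes almost everywhere in $V$, hence everywhere in $V$. By Lemma 2(c),
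$$\lim u_j\le h^*_{A'\cap D_k,D_k}=h^*_{A\cap D_k,D_k}.$$
On the other hand, $\omega_{A,D}\le u_j+\varepsilon$ in $D_k$ by the maximum principle. Construct $v_j$ in the same way. For large $j$ we have $u_j+v_j<c$ on $Z$, and $u_j+v_j\le c$ implies $\omega_{A,D}+\omega_{B,G}\le1-\varepsilon$.

**Step 3.** *Construction of $\widehat M$ and $\widehat f$.*

First, $\widehat X$ is connected. Indeed, apply Step 2 to a single point $(z,w)\in\widehat X$. The component of $\{v<c-u(z)\}$ containing $w$ meets $L$. So $(z,w)$ can be joined inside $\widehat X$ to $\{z\}\times L\subset\Omega_k$, and hence to $x_0$.

Exhaust $\widehat X$ by domains $W_n\Subset\widehat X$ containing $x_0$. By Step 2 with $Z=\overline{W_n}$ and by Lemma 8, the common germ of the $F_k$ at $x_0$ extends to a family in $\mathcal S(W_n)$. These families glue to $\widehat F=(\widehat f\,)\in\mathcal S(\widehat X)$. By Lemma 4, $\widehat M:=S(\widehat F)$ is a curve.

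Each $\Omega_k$ is connected, so $\widehat F=F_k$ on $\Omega_k$. By Step 1, $\widehat f=f$ on $X\setminus(M\cup\widehat M)$. Uniqueness follows from (U).

**Step 4.** *If $U=\widehat X$ and $M$ is a curve, then $\widehat M\subset M$.*

Suppose that an irreducible component $\Gamma$ of $\widehat M$ is not contained in $M$. Then no non-empty open part of $\Gamma$ lies in $M$. Since $\widehat M\cap\Omega_k=S(F_k)\subset M$, the curve $\Gamma$ misses every $\Omega_k$.

Apply Step 2 to one point of $\Gamma$. The set $\Gamma\cap\{u+v\le c\}$ is compact, and the minimum of $u+v$ on it is less than $c$. Near this set $u+v$ is pluriharmonic, because $\Gamma$ misses $(K\times G_k)\cup(D_k\times L)$. By the minimum principle, the set where the minimum is attained is open in $\Gamma$. It is also compact, so it is a non-empty compact curve in $\mathbb C^2$. This is impossible.

Hence every $\widehat f$ is holomorphic in $\widehat X\setminus M$ and equals $f$ on $X\setminus M$. It is unique by (U). $\square$

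## References

[Chi 1989] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

[Chi-Sad 1988] E. M. Chirka, A. Sadullaev, On continuation of functions with polar singularities, *Math. USSR-Sb.* 60 (1988), 377–384.

[Dlo 1977] G. Dloussky, Enveloppes d'holomorphie et prolongements d'hypersurfaces, in: *Séminaire Pierre Lelong 1975/76*, Lecture Notes in Math. 578, Springer, 1977.

[Har 1909] F. Hartogs, Über die aus den singulären Stellen einer analytischen Funktion mehrerer Veränderlichen bestehenden Gebilde, *Acta Math.* 32 (1909), 57–79.

[Jar-Pfl 2001] M. Jarnicki, P. Pflug, Cross theorem, arXiv:math/0102136.

[Jar-Pfl 2003a] M. Jarnicki, P. Pflug, An extension theorem for separately holomorphic functions with singularities, *Ann. Polon. Math.* 80 (2003); arXiv:math/0104089 and math/0107012.

[Jar-Pfl 2003b] M. Jarnicki, P. Pflug, An extension theorem for separately holomorphic functions with pluripolar singularities, *Trans. Amer. Math. Soc.* 355 (2003); arXiv:math/0112082.

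[Jar-Pfl 2009] M. Jarnicki, P. Pflug, Cross theorem with singularities. Pluripolar vs. analytic case, arXiv:0907.2015.

[Kli 1991] M. Klimek, *Pluripotential Theory*, Oxford University Press, 1991.

[Ngu-Zer 1991] Nguyen Thanh Van, A. Zeriahi, Une extension du théorème de Hartogs sur les fonctions séparément analytiques, in: *Analyse Complexe Multivariable, Récents Développements* (A. Meril, ed.), EditEl, Rende, 1991, 183–194.

[Nis 1962] T. Nishino, Sur les ensembles pseudoconcaves, *J. Math. Kyoto Univ.* 1 (1962), 225–245.

[Ökt 1998] O. Öktem, Extension of separately analytic functions and applications to range characterization of the exponential Radon transform, *Ann. Polon. Math.* 70 (1998), 195–213.

[Por 2002] E. Porten, On the Hartogs-phenomenon and extension of analytic hypersurfaces in non-separated Riemann domains, *Complex Variables* 47 (2002).

[Ran 1995] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

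[Shc 2005] N. Shcherbina, Pluripolar graphs are holomorphic, *Acta Math.* 194 (2005); arXiv:math/0301181.

[Sic 2001] J. Siciak, Holomorphic functions with singularities on algebraic sets, *Univ. Iagel. Acta Math.* 39 (2001).
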